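\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Comm}{\mathrm{Comm}}

\title{Compact groups with the maximal condition \\ on $n$-generated subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the compact groups in which every nonempty family of $n$-generated closed subgroups has a maximal element. The answer is the same for all $n \geq 2$: these are the profinite groups that involve finitely many primes and are torsion modulo their Fitting subgroup. This extends Shusterman's theorem on pro-$p$ groups to the largest possible class. Along the way we prove a coset version of a subnormality criterion of Wielandt, and describe the profinite groups whose $2$-generated subgroups are virtually pronilpotent. We also strengthen Shusterman's theorem on commensurators.
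\end{abstract}

\section{Introduction}

Few infinite groups satisfy the ascending chain condition on all their subgroups, but many do so once the number of generators is bounded. We study this phenomenon in compact (Hausdorff) groups. Unless they are called abstract, subgroups are closed, and generation is topological. We write $d(G)$ for the least number of generators of $G$, and call $G$ $n$-generated if $d(G) \leq n$. A group satisfies \textit{\textbf{max-$n$}} if each nonempty family of its $n$-generated subgroups has a maximal element, or equivalently, if each ascending sequence of such subgroups stabilizes.

Shusterman proved in \cite[Theorem 1.1]{Sh} that pro-$p$ groups satisfy max-$n$ for all $n$. He remarked that his proof needs only that finitely generated subgroups have open Frattini subgroups, so that it also covers prosupersolvable groups involving finitely many primes. Our main result identifies all the compact groups for which the conclusion holds. For a profinite group $G$, let $\pi(G)$ be the set of primes dividing the order of $G$, let $\Phi(G)$ be the Frattini subgroup, and let $F(G)$ be the Fitting subgroup, that is, the largest pronilpotent normal subgroup.

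\begin{theorem} \label{Main}
Let $\Gamma$ be a compact group. The following are equivalent.
\begin{enumerate}
\item[(1)] $\Gamma$ satisfies max-$2$.
\item[(2)] $\Gamma$ satisfies max-$n$ for every $n \in \mathbb{N}$.
\item[(3)] $\Gamma$ is profinite, and $\Phi(G)$ is open in $G$ for every finitely generated subgroup $G$ of $\Gamma$.
\item[(4)] $\Gamma$ is profinite, $\pi(\Gamma)$ is finite, and $\Gamma/F(\Gamma)$ is a torsion group.
\end{enumerate}
Moreover, $\Gamma$ satisfies max-$1$ if and only if it is profinite and $\pi(\Gamma)$ is finite.
\end{theorem}

Let us spell out some consequences. Chains of $2$-generated subgroups decide the matter for any number of generators. A finitely generated profinite group satisfies max-$2$ exactly when it is virtually a direct product of finitely many pro-$p$ groups, for various primes $p$. Without finite generation the class is much wider: if $T$ is an infinite Cartesian power of $A_5$, then $\mathbb{Z}_p[[T]] \rtimes T$ satisfies (4) and is not even virtually prosolvable. Finally, the number $2$ cannot be lowered. For distinct primes $p,q$, the metabelian group $\mathbb{F}_p[[\mathbb{Z}_q]] \rtimes \mathbb{Z}_q$ has Fitting subgroup $\mathbb{F}_p[[\mathbb{Z}_q]]$, so it satisfies max-$1$ but not max-$2$.

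The implication (3) $\Rightarrow$ (2) is Shusterman's argument, and (4) $\Rightarrow$ (3) follows quickly from Zelmanov's theorem on compact torsion groups. The heart of Theorem \ref{Main} is (1) $\Rightarrow$ (4). Apart from a theorem of Herfort, which controls $\pi(\Gamma)$, it has two ingredients. One is a construction of chains of $n$-generated subgroups in an arbitrary $n$-generated profinite group (Proposition \ref{Chain}). The other is the following.

\begin{theorem} \label{Second}
Let $\Gamma$ be a profinite group. Every $2$-generated subgroup of $\Gamma$ is virtually pronilpotent if and only if $\Gamma/F(\Gamma)$ is a torsion group.
\end{theorem}

As far as we know, \cite{Sh} is the only earlier work on max-$n$ for profinite groups. The closest results on neighbouring questions concern:
\begin{enumerate}
\item The same chain condition in abstract groups: free groups \cite{Hig, Tak}, limit groups \cite{Sh}, finite extensions \cite{ASS}, and generic groups \cite{Ka}; see also \cite{KL} for free quasiconvex subgroups of hyperbolic groups, and \cite{BL}, with the joint work with Heikamp, Kohav and Munro mentioned there, for $3$-manifold groups. We add nothing to this line of work.
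\item Chains with dense union in profinite groups, with no bound on the number of generators \cite[Chapter 2]{Re}, and subgroups with open Frattini subgroup \cite[Section 5]{GS}.
\item Profinite groups in which each element generates a pronilpotent subgroup together with a random element, with positive probability \cite{DLMS}. Such groups are virtually pronilpotent, which those of Theorem \ref{Second} need not be.
\end{enumerate}

The maximal condition was applied in \cite[Theorem 1.2]{Sh} to the commensurator $\Comm_\Gamma(H)$, the abstract subgroup of those $g \in \Gamma$ for which $H \cap gHg^{-1}$ is open in both $H$ and $gHg^{-1}$. It is assumed there that $\Gamma$ is pro-$p$, and that in each finitely generated subgroup the number of generators of open subgroups grows both linearly and monotonically. We can weaken these assumptions. Call $R \leq \Gamma$ a \textit{\textbf{finite extension}} of $H$ if $H$ is an open subgroup of $R$, and recall that the rank gradient of a finitely generated profinite group $G$ is
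\begin{equation} \label{RG}
\nabla G = \inf_{U \leq_o G} \frac{d(U)-1}{[G : U]}.
\end{equation}

\begin{theorem} \label{Third}
Let $\Gamma$ be a profinite group, and let $H$ be an infinite finitely generated subgroup. Suppose that $\nabla G > 0$ for every finitely generated $G \leq \Gamma$ that contains $H$ with infinite index.
\begin{enumerate}
\item[(a)] The finite extensions of $H$ form a directed family with union $\Comm_\Gamma(H)$.
\item[(b)] If $H \leq L \leq \Gamma$ and $L \not\subseteq \Comm_\Gamma(H)$, then the action of $L$ on $L/H$ has a finite kernel.
\item[(c)] If $\Gamma$ satisfies max-$2$, then $\Comm_\Gamma(H)$ is the greatest finite extension of $H$ if and only if $d(R)$ is bounded as $R$ ranges over the finite extensions of $H$.
\end{enumerate}
\end{theorem}

Thus monotonicity is not needed in (a) and (b), while in (c) it gives way to a necessary and sufficient condition. We explain after the proof how \cite[Theorem 1.2]{Sh} follows.

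\section{Finite Groups}

For a finite group $G$, let $O_p(G)$ be its largest normal $p$-subgroup. By a criterion of Wielandt \cite{Wie}, an element $z$ lies in $O_p(G)$ provided that $z \in O_p(\langle z,g \rangle)$ for all $g \in G$. In the proof of Theorem \ref{Second}, such information will be available only for the elements $g$ of one coset of a normal subgroup, and we show here that this is enough. We combine the normalizer argument from the Alperin--Lyons proof \cite{AL} of the Baer--Suzuki theorem, recalled in the next lemma, with a count of fixed points.

\begin{lemma} \label{Grow}
Let $P$ be a finite $p$-group, let $E \subseteq P$ be invariant under conjugation, and let $Q \leq P$ be a subgroup not containing $E$. Then some element of $E \setminus Q$ normalizes the set $E \cap Q$.
\end{lemma}

\begin{proof}
Take a series $Q = Q_0 \lhd Q_1 \lhd \dots \lhd Q_r = P$, and the least $i$ for which $E \cap Q_i \neq E \cap Q$. Then $i \geq 1$, and $Q_i$ normalizes $E \cap Q_{i-1} = E \cap Q$. Any element of $(E \cap Q_i) \setminus Q$ will do.
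\end{proof}

\begin{theorem} \label{Coset}
Let $p$ be a prime, let $G$ be a finite group, let $N \lhd G$, let $y \in G$, and let $z \in N$. If $z \in O_p(\langle z,g \rangle)$ for every $g \in yN$, then $z \in O_p(N)$.
\end{theorem}

\begin{proof}
We use induction on $|G|$, and may assume that $G = N\langle y \rangle$. Then $G/N$ is abelian, so $yN$ is invariant under conjugation. Hence the conjugacy class $D \subseteq N$ of $z$ in $G$ satisfies
\begin{equation} \label{Hyp}
x \in O_p(\langle x,g \rangle) \quad \text{for all } x \in D, \ g \in yN.
\end{equation}
Assume that $z \notin O_p(N)$, so that $D \cap O_p(N) = \emptyset$. Put
\begin{equation}
\Omega = \{ D \cap P \ | \ P \text{ is a Sylow $p$-subgroup of } N \}.
\end{equation}
The group $G$ acts on $\Omega$ by conjugation, and $N$ is transitive by Sylow's theorem.

We claim that for all $g \in yN$ and $x \in D$, some member of $\Omega$ contains $x$ and is fixed by $g$. Consider the $p$-subgroups of $N$ that contain $x$ and are normalized by $g$. By \eqref{Hyp}, $N \cap O_p(\langle x,g \rangle)$ is one of them. Choose such a subgroup $Q$ with $\Delta = D \cap Q$ as large as possible, and let $M$ be the normalizer in $G$ of the set $\Delta$. Then $M$ contains $Q$ and $g$. Also $M \neq G$, since otherwise $\langle \Delta \rangle$ would be a normal $p$-subgroup of $N$ containing $x$.

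As $g(M \cap N) \subseteq yN$, it follows from \eqref{Hyp} that the induction hypothesis applies to the group $M$, its normal subgroup $M \cap N$, the element $g$, and any element of $D \cap M$. Therefore
\begin{equation}
\Delta \subseteq D \cap M \subseteq O_p(M \cap N).
\end{equation}
The group on the right is a $p$-subgroup of $N$ that contains $x$ and is normalized by $g$, so the choice of $Q$ forces $D \cap M = \Delta$. Now let $P$ be a Sylow $p$-subgroup of $N$ containing $Q$. If $D \cap P \neq \Delta$, then Lemma \ref{Grow} with $E = D \cap P$ gives an element of $(D \cap M) \setminus \Delta$, which is impossible. Hence $\Delta = D \cap P \in \Omega$, and the claim is proved.

Since $N$ is transitive on $\Omega$, for each $\Delta \in \Omega$ exactly $|N|/|\Omega|$ elements of $N$ carry $\Delta^y$ to $\Delta$. Consequently,
\begin{equation}
\sum_{g \in yN} |\{\Delta \in \Omega \ | \ \Delta^g = \Delta\}| = \sum_{\Delta \in \Omega} |\{g \in yN \ | \ \Delta^g = \Delta\}| = |N|.
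\end{equation}
By the claim, each of the $|N|$ terms on the left is positive, so each equals $1$. Using the claim again, we see that the unique member of $\Omega$ fixed by $y$ contains every $x \in D$. Thus $\langle D \rangle$ is a normal $p$-subgroup of $N$ containing $z$, contrary to our assumption.
\end{proof}

\begin{corollary} \label{CosetFit}
Let $G$ be a finite group, let $N \lhd G$, let $y \in G$, and let $z \in N$. If $z \in F(\langle z,g \rangle)$ for every $g \in yN$, then $z \in F(N)$.
\end{corollary}

\begin{proof}
For a prime $p$, let $z_p$ be the $p$-part of $z$. For every $g \in yN$ we have $z_p \in O_p(\langle z,g \rangle) \cap \langle z_p,g \rangle \leq O_p(\langle z_p,g \rangle)$, so $z_p \in O_p(N) \leq F(N)$ by Theorem \ref{Coset}. The element $z$ is the product of the $z_p$.
\end{proof}

\section{Profinite Groups}

We use the following standard facts about a profinite group $G$, for which see \cite[Sections 2.5, 2.8 and Corollary 3.6.3]{RZ}. The subgroup $\Phi(G)$ is pronilpotent, and $H\Phi(G) = G$ implies $H = G$. If all finite quotients of $G$ are $n$-generated, then so is $G$. If $G$ is finitely generated, then it has finitely many open subgroups of each index, and $d(U) \leq d(G)[G : U]$ for $U \leq_o G$.

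\subsection{Minimal supplements}

It is well known that a minimal supplement $H$ to a normal subgroup $N$ satisfies $H \cap N \leq \Phi(H)$. The point of the next proposition is that minimal supplements to smaller and smaller open normal subgroups can be chosen to form a chain. The choices are made from the top down in each finite quotient, and then assembled by compactness.

\begin{proposition} \label{Chain}
Let $n \in \mathbb{N}$, and let $G$ be an $n$-generated profinite group. Then there are $n$-generated subgroups $H_1 \leq H_2 \leq \cdots$ of $G$, with dense union, such that $\Phi(H_i)$ is open in $H_i$ for every $i$.
\end{proposition}

\begin{proof}
Choose open normal subgroups $N_1 \geq N_2 \geq \cdots$ forming a base at the identity, and put $G_j = G/N_j$. Let $\Sigma_j$ be the finite set of chains $K_1 \leq \dots \leq K_j$ of subgroups of $G_j$ in which each $K_i$ is minimal among the subgroups of $G_j$ that map onto $G_i$. This set is nonempty. Indeed, take $K_j = G_j$; once $K_{i+1}$ is chosen, it maps onto $G_i$, and we let $K_i$ be a minimal subgroup of $K_{i+1}$ with this property.

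Let $\rho \colon G_{j+1} \to G_j$ be the projection, and let $(K_1, \dots, K_{j+1}) \in \Sigma_{j+1}$. If $i \leq j$ and $L \leq \rho(K_i)$ maps onto $G_i$, then so does $K_i \cap \rho^{-1}(L)$. By minimality this intersection is $K_i$, so $L = \rho(K_i)$. Hence $(\rho(K_1), \dots, \rho(K_j)) \in \Sigma_j$, and the $\Sigma_j$ form an inverse system of nonempty finite sets.

Take a point in the inverse limit, with $j$th coordinate $(K_{1,j}, \dots, K_{j,j})$, and set
\begin{equation}
H_i = \varprojlim_{j \geq i} K_{i,j} \leq G.
\end{equation}
Then $H_i \leq H_{i+1}$, and the image of $H_i$ in $G_j$ is $K_{i,j}$ for all $j \geq i$. In particular $H_i$ maps onto $G_i$, so the union of the $H_i$ is dense.

No proper subgroup of $H_i$ maps onto $G_i$. For if $L \leq H_i$ maps onto $G_i$, then by minimality its image in $G_j$ is $K_{i,j}$ for every $j \geq i$, and so $L = H_i$. It follows that lifts to $H_i$ of $n$ generators of $G_i$ generate $H_i$. It also follows that every maximal open subgroup $M$ of $H_i$ contains $H_i \cap N_i$, since otherwise $M(H_i \cap N_i) = H_i$ and $M$ maps onto $G_i$. Therefore $\Phi(H_i)$ contains the open subgroup $H_i \cap N_i$ of $H_i$.
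\end{proof}

\begin{theorem} \label{Frat}
Let $n \in \mathbb{N}$, and let $\Gamma$ be a profinite group. Then $\Gamma$ satisfies max-$n$ if and only if $\Phi(G)$ is open in $G$ for every $n$-generated $G \leq \Gamma$.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ satisfies max-$n$, and let $G \leq \Gamma$ be $n$-generated. The sequence from Proposition \ref{Chain} stabilizes at some $H_i$. Being closed and dense, $H_i$ equals $G$, so $\Phi(G)$ is open.

For the converse we follow \cite{Sh}. Let $A_1 \leq A_2 \leq \cdots$ be $n$-generated subgroups, and let $A$ be the closure of their union. Each finite quotient of $A$ is the image of some $A_i$, so $A$ is $n$-generated. Then $A/\Phi(A)$ is finite, so $A_i\Phi(A) = A$ for some $i$, whence $A_i = A$.
\end{proof}

\subsection{The Fitting subgroup}

An element $z$ of a subgroup $G \leq \Gamma$ lies in $F(G)$ exactly when its normal closure in $G$ is pronilpotent. Hence, with $U$ ranging over any base at the identity consisting of open normal subgroups of $\Gamma$,
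\begin{equation} \label{FitLim}
z \in F(G) \iff zU \in F(GU/U) \text{ for all } U.
\end{equation}
The use of Baire's theorem below is a familiar device in the study of torsion and Engel conditions (see \cite{KS, Wil}). It yields only a coset, which is the reason for Corollary \ref{CosetFit}.

\begin{theorem} \label{Power}
Let $\Gamma$ be a profinite group, and let $x \in \Gamma$. Suppose that for every $g \in \Gamma$ some positive power of $x$ lies in $F(\langle x,g \rangle)$. Then some positive power of $x$ lies in $F(\Gamma)$.
\end{theorem}

\begin{proof}
For $m \geq 1$ put
\begin{equation}
Y_m = \{ g \in \Gamma \ | \ x^m \in F(\langle x,g \rangle) \}.
\end{equation}
For an open normal subgroup $U$, the condition $x^mU \in F(\langle x,g \rangle U/U)$ depends only on $gU$, so $Y_m$ is closed by \eqref{FitLim}. These sets cover $\Gamma$. By Baire's theorem, some $Y_m$ contains a coset $yN$ of an open normal subgroup $N$. The element $z = x^{m[\Gamma : N]}$ lies in $N$, and for every $g \in yN$ we have
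\begin{equation}
z \in F(\langle x,g \rangle) \cap \langle z,g \rangle \leq F(\langle z,g \rangle).
\end{equation}
Thus, for every open normal subgroup $U$ of $\Gamma$ contained in $N$, Corollary \ref{CosetFit} applies in $\Gamma/U$ and gives $zU \in F(N/U)$. By \eqref{FitLim}, $z \in F(N)$. Finally, $F(N)$ is pronilpotent and normal in $\Gamma$, so $z \in F(\Gamma)$.
\end{proof}

Recall Zelmanov's theorem \cite{Z} that every profinite torsion group is locally finite. It relies on Wilson's reduction \cite{Wil}, and through it on the classification of finite simple groups. The following corollary contains Theorem \ref{Second}.

\begin{corollary} \label{Local}
Let $\Gamma$ be a profinite group. The following are equivalent.
\begin{enumerate}
\item[(i)] Every $2$-generated subgroup of $\Gamma$ is virtually pronilpotent.
\item[(ii)] $\Gamma/F(\Gamma)$ is a torsion group.
\item[(iii)] Every finitely generated subgroup of $\Gamma$ is virtually pronilpotent.
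\end{enumerate}
\end{corollary}

\begin{proof}
If (i) holds, then $F(\langle x,g \rangle)$ is open in $\langle x,g \rangle$ for all $x,g \in \Gamma$, so it contains a positive power of $x$. Theorem \ref{Power} now gives (ii). If (ii) holds and $G \leq \Gamma$ is finitely generated, then the image of $G$ in $\Gamma/F(\Gamma)$ is finite by Zelmanov's theorem, so $G \cap F(\Gamma)$ is an open pronilpotent subgroup of $G$. Clearly (iii) implies (i).
\end{proof}

\subsection{The classification}

The next lemma is well known.

\begin{lemma} \label{OpenFrat}
Let $G$ be a finitely generated virtually pronilpotent profinite group with $\pi(G)$ finite. Then $\Phi(G)$ is open in $G$.
\end{lemma}

\begin{proof}
Let $N$ be an open pronilpotent normal subgroup. It is finitely generated, and the index of each of its maximal open subgroups is a prime in $\pi(G)$. So there are finitely many of these, and $\Phi(N)$ is an open normal subgroup of $G$. If a maximal open subgroup $M$ of $G$ did not contain $\Phi(N)$, we would have $G = M\Phi(N)$, hence $N = (M \cap N)\Phi(N)$, and hence $N \leq M$, which is absurd. Thus $\Phi(N) \leq \Phi(G)$.
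\end{proof}

Herfort's theorem \cite{Her} states that a profinite group $\Gamma$ with $\pi(\Gamma)$ infinite has a procyclic subgroup $C$ with $\pi(C)$ infinite.

\begin{proposition} \label{One}
A profinite group $\Gamma$ satisfies max-$1$ if and only if $\pi(\Gamma)$ is finite.
\end{proposition}

\begin{proof}
If $\pi(\Gamma)$ is finite, apply Lemma \ref{OpenFrat} and Theorem \ref{Frat}. Otherwise take $C$ as in Herfort's theorem. The products of the first $i$ nontrivial Sylow subgroups of $C$, for $i = 1,2,\dots$, form a strictly ascending sequence of procyclic subgroups.
\end{proof}

\begin{theorem} \label{ProfMain}
For a profinite group $\Gamma$, conditions (1)--(4) of Theorem \ref{Main} are equivalent.
\end{theorem}

\begin{proof}
Assume (1). Then $\Gamma$ satisfies max-$1$, so $\pi(\Gamma)$ is finite by Proposition \ref{One}. By Theorem \ref{Frat}, each $2$-generated $G \leq \Gamma$ has the open pronilpotent subgroup $\Phi(G)$. Hence $\Gamma/F(\Gamma)$ is torsion by Corollary \ref{Local}, and (4) holds. Next, (4) implies (3) by Corollary \ref{Local} and Lemma \ref{OpenFrat}, and (3) implies (2) by Theorem \ref{Frat}. Condition (1) is a special case of (2).
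\end{proof}

\subsection{Rank gradient}

\subsubsection{Generating open subgroups}

The two results here are profinite counterparts of known facts on cost and $\ell^2$-Betti numbers \cite{Ga}, \cite[Section 5]{PT}, and the idea of the first proof comes from the theory of cost. See \cite{AN} for the link between cost and rank gradient.

\begin{lemma} \label{Cost}
Let $V$ be a profinite group generated by a finitely generated subgroup $K$ and elements $v_1, \dots, v_r$. If $D_j = K \cap v_jKv_j^{-1}$ is infinite for every $j$, then $\nabla V \leq d(K)$.
\end{lemma}

\begin{proof}
Let $U$ be an open normal subgroup of $V$, and let $T$ be a transversal for $U$ containing $1$. For $t \in T$ and $g \in V$, denote by $t \cdot g$ the representative of $Utg$, and put $c(t,g) = tg(t \cdot g)^{-1} \in U$. This is continuous in $g$, and
\begin{equation} \label{Cocycle}
c(t,gh) = c(t,g)\,c(t \cdot g,h).
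\end{equation}
Let $X$ be a generating set of $K$ of size $d(K)$, and let $T_j$ be a set of representatives for the orbits of $D_j$ on $T$, so that $|T_j| = [V : D_jU]$. Let $W \leq U$ be generated by the $c(t,x)$ with $t \in T$ and $x \in X$, together with the $c(t,v_j)$ with $t \in T_j$ and $1 \leq j \leq r$.

By \eqref{Cocycle}, the set $S = \{g \in V \ | \ c(t,g) \in W \text{ for all } t \in T\}$ is a closed subgroup. It contains $X$, and so it contains $K$. For $t \in T_j$ and $a \in D_j$, the element $b = v_j^{-1}av_j$ lies in $K$, and
\begin{equation}
c(t,a)\,c(t \cdot a,v_j) = c(t,av_j) = c(t,v_jb) = c(t,v_j)\,c(t \cdot v_j,b).
\end{equation}
Therefore $c(t \cdot a,v_j) \in W$. Every element of $T$ has the form $t \cdot a$, so $v_j \in S$ for all $j$, and $S = V$. Since $c(1,u) = u$ for $u \in U$, we get $W = U$. Counting generators,
\begin{equation}
\frac{d(U)}{[V : U]} \leq d(K) + \sum_{j=1}^r \frac{1}{[D_jU : U]}.
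\end{equation}
As the $D_j$ are infinite, the last sum can be made arbitrarily small by the choice of $U$.
\end{proof}

\begin{proposition} \label{Index}
Let $G$ be a profinite group with a dense finitely generated abstract subgroup $\Lambda$, and let $H \leq G$ be finitely generated. If $\nabla G > 0$ and $H \cap gHg^{-1}$ is infinite for every $g \in \Lambda$, then $[G : H] \leq d(H)/\nabla G$.
\end{proposition}

\begin{proof}
Let $V$ be an open normal subgroup of $G$, and put $K = H \cap V$. The abstract group $\Lambda \cap V$ is finitely generated and dense in $V$. For each of its elements $v$, the group $K \cap vKv^{-1}$ is open in $H \cap vHv^{-1}$, and so is infinite. By \eqref{RG} and Lemma \ref{Cost},
\begin{equation}
\nabla G \leq \frac{\nabla V}{[G : V]} \leq \frac{d(K)}{[G : V]} \leq \frac{d(H)[H : H \cap V]}{[G : V]} = \frac{d(H)}{[G : HV]}.
\end{equation}
The result follows because $[G : H]$ is the supremum of the indices $[G : HV]$.
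\end{proof}

\subsubsection{Commensurators}

\begin{proof}[Proof of Theorem \ref{Third}]
Fix a finite generating set $X$ of $H$. For a finite set $Y \subseteq \Gamma$, let $\Lambda_Y$ be the abstract subgroup generated by $X \cup Y$, and let $G_Y$ be its closure. If $H \cap gHg^{-1}$ is infinite for all $g \in \Lambda_Y$, then $G_Y$ is a finite extension of $H$. Indeed, otherwise $\nabla G_Y > 0$ by assumption, and Proposition \ref{Index} gives a contradiction.

This applies to every finite $Y \subseteq \Comm_\Gamma(H)$, as then $\Lambda_Y \subseteq \Comm_\Gamma(H)$ and $H$ is infinite. Conversely, a finite extension of $H$ lies in $\Comm_\Gamma(H)$, and it equals $G_Y$ when $Y$ is a transversal for $H$ in it. Since $G_Y$ and $G_{Y'}$ lie in $G_{Y \cup Y'}$, we obtain (a).

For (b), take $Y = \{y\}$ with $y \in L \setminus \Comm_\Gamma(H)$. The kernel of the action lies in $H \cap gHg^{-1}$ for all $g \in \Lambda_Y$. Were it infinite, $G_Y$ would be a finite extension of $H$, forcing $y \in \Comm_\Gamma(H)$.

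For (c), suppose that all finite extensions of $H$ are $n$-generated. By Theorem \ref{ProfMain}, $\Gamma$ satisfies max-$n$, so there is a maximal one. By (a) it is the greatest one, and it equals $\Comm_\Gamma(H)$. Conversely, if $H$ has a greatest finite extension, then it has only finitely many finite extensions, and each is finitely generated.
\end{proof}

The hypothesis of \cite[Theorem 1.2]{Sh} is that $\Gamma$ is pro-$p$, and that for each finitely generated $G \leq \Gamma$ there is an $\epsilon > 0$ such that all $U \leq_o G$ satisfy both $d(U) \geq d(G)$ and $d(U) \geq \epsilon(d(G)-1)[G : U]$. Let $H \neq 1$ be finitely generated. The first inequality shows that $\Gamma$ has no nontrivial finite subgroups, and that $d(R) \leq d(H)$ for all finite extensions $R$ of $H$. A finitely generated $G$ containing $H$ with infinite index is not procyclic, so the two inequalities give $d(U) - 1 \geq d(U)/2 \geq \epsilon[G : U]/2$, and $\nabla G > 0$. Hence Theorem \ref{Third} shows that $\Comm_\Gamma(H)$ is the greatest finite extension of $H$, and that any strictly larger subgroup $L$ acts faithfully on $L/H$. This is the conclusion of \cite[Theorem 1.2]{Sh}.

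\section{Compact Groups}

It remains to exclude the compact groups that are not profinite.

\begin{proposition} \label{Compact}
Let $\Gamma$ be a compact group satisfying max-$1$. Then $\Gamma$ is profinite.
\end{proposition}

\begin{proof}
Suppose not. By the Peter--Weyl theorem, $\Gamma$ has a finite-dimensional unitary representation $\rho$ with infinite image. This image is a compact Lie group of positive dimension, so it contains a circle, and thus elements $t_i$ of order $2^i$ with $t_{i+1}^2 = t_i$ for all $i \geq 1$. For $j \geq 1$ set
\begin{equation}
X_j = \{ (x_i) \in \Gamma^{\mathbb{N}} \ | \ \rho(x_j) = t_j, \ \ x_{i+1}^2 = x_i \text{ for all } i < j \}.
\end{equation}
These sets are closed, nonempty and decreasing, so they have a common point $(x_i)$. The subgroups $\langle x_i \rangle$ form an ascending sequence, and they are distinct since $\rho(\langle x_i \rangle)$ has order $2^i$. This contradicts max-$1$.
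\end{proof}

Each condition in Theorem \ref{Main} therefore forces $\Gamma$ to be profinite, and the theorem follows from Theorem \ref{ProfMain} and Proposition \ref{One}.

\end{document}
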